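# The number of knots with $n$ petals

Claude

*Autonomous unpublished manuscript*

## Abstract

A petal diagram with $n$ petals is given by a permutation of $n$ heights, so at most $n!$ knots have petal number at most $n$. Even-Zohar, Hass, Linial and Nowik considered how many knots actually occur and obtained an exponential lower bound. We prove that at least $\lfloor n-C\sqrt n\rfloor!$ prime knots occur, where $C$ is an absolute constant. Thus the trivial upper bound is correct up to a subexponential factor.

**Key-words:** petal number, petal diagram, enumeration of knots, thickened surface, satellite knot

## 1. Introduction

### 1.1 A short review of petal diagrams

A petal diagram is a knot projection with a single multiple point, through which an odd number $n$ of straight strands pass. Consecutive strands are joined by $n$ non-nested loops, the petals. The knot is determined by the order of the heights of the strands at the multiple point. Adams et al. [1] introduced these diagrams and showed that every knot $K$ has one. The least number of petals is the *petal number* $p(K)$.

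For odd $n$, let $N(n)$ be the number of knots with $p(K)\le n$, and let $N_{\rm pr}(n)$ be the number of prime knots among them. Two petals can always be added without changing the knot, so $N(n)\le n!$.

Even-Zohar, Hass, Linial and Nowik [3] took up the question of how many knots appear. They proved that $p(K)\le 2c(K)-1$ for non-trivial $K$, where $c$ is the crossing number, and deduced that $N(2n-1)=\Omega(2.68^n)$. We know of no better lower bound. This leaves a gap between roughly $1.64^n$ and $n!$.

Factorial lower bounds are known for other complexities. Malyutin and Stupakov obtained one for the arc index, by injecting pure braid groups into the set of prime satellite knots. Kolpakov and Rivin [7], who describe that construction, use it for the stick number. These results do not apply to $N(n)$, since petal diagrams are only a special kind of arc presentation.

### 1.2 Results

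We close the gap up to a subexponential factor.

**Theorem 1.** *There is a constant $C$ such that, for all large odd $n$,*
$$\lfloor n-C\sqrt n\rfloor!\ \le\ N_{\rm pr}(n)\ \le\ N(n)\ \le\ n!.$$
*In particular, both $\log N(n)$ and $\log N_{\rm pr}(n)$ equal $n\log n-n+O(\sqrt n\,\log n)$.*

The proof has two parts. First we draw a petal knot in a disk with about $\sqrt n$ punctures. In the thickened punctured disk, a signed count of crossings due to Fiedler [4] recovers the permutation, for at least $n!\,n^{-O(\sqrt n)}$ permutations (Theorem 2).

Then we build the punctures into the knot, at the cost of $O(\sqrt n)$ petals. The resulting knot in $S^3$ determines Fiedler's invariant up to polynomially many possibilities (Theorem 3).

The general idea of storing information in a satellite knot is already in the work of Malyutin and Stupakov. We read the information back by taking sublinks in branched covers, a device familiar from link concordance [2].

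### 1.3 Organization of the paper

Section 2 fixes notation and states the known results that we use. Section 3 treats knots in the thickened punctured disk, and Section 4 turns them into knots in $S^3$. Section 5 concludes the proof of Theorem 1.

## 2. Notation and definitions

Links in $S^3$ are considered up to orientation-preserving homeomorphism. When the components are labelled or oriented, the homeomorphism must respect this. The knots counted by $N(n)$ are unoriented. The letter $C$ and the constants in $O(\cdot)$ are absolute, and may change from line to line.

### 2.1 Petal diagrams

Take an oriented knot diagram with a base point, and travel along it from that point. A crossing is *ascending* if it is first met on its lower strand, and *descending* otherwise.

**Fact A** ([1]; see also [3, Section 2]). *Let $\ell$ be a simple closed curve in $S^2$ that passes through the base point, avoids the crossings, and meets the diagram transversely in $q+1$ points. If all ascending crossings lie on one side of $\ell$ and all descending crossings on the other, then the knot has a petal diagram with $q$ petals.*

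### 2.2 Decompositions and fibrations

A *local knot* of a link is a ball that meets the link in a single knotted arc.

**Fact B** (Hashizume [6]). *A non-split oriented link with labelled components is a connected sum of prime links. The factors, with their inherited labels and orientations, are unique up to order. Consequently, if tying the same local knot into corresponding components of two such links gives equivalent links, then the two links are equivalent.*

The next statement collects standard properties of the JSJ decomposition [8] and of simplicial volume [9]. Its last assertion holds because simplicial volume is additive over JSJ pieces, is at most $4c(K)$ for the exterior of $K$, and equals $2$ for the figure-eight knot.

**Fact C.** *The hyperbolic JSJ pieces of the exterior of a knot $K$ are unique up to isotopy. An essential torus that bounds a hyperbolic knot exterior bounds one of these pieces. Every essential annulus can be isotoped off them. At most $2c(K)$ of them are homeomorphic to the figure-eight knot exterior.*

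Let $c$ be an unknot bounding a disk that is transverse to a link. Tying the strands through this disk into a figure-eight knot, with zero framing, amounts to replacing a neighbourhood of $c$ by the figure-eight exterior. The longitude of that exterior is glued to the meridian of $c$.

**Fact D** ([10] for (i), [5] for (ii)).

*(i) Let a compact orientable 3-manifold fibre over $S^1$, with connected fibre of negative Euler characteristic. A homeomorphism that preserves the cohomology class of the fibration is isotopic to one that preserves every fibre.*

*(ii) The centralizer of $\delta=\sigma_1\cdots\sigma_{m-1}$ in the braid group $B_m$ is generated by $\delta$.*

### 2.3 Knots in a thickened surface

Let $\gamma$ be an oriented knot in $P\times I$, where $P$ is an oriented surface. Let $[\gamma]$ be its free homotopy class. The oriented smoothing of a crossing $x$ splits a diagram of $\gamma$ into two loops. For a free homotopy class $\alpha\ne1,[\gamma]$, put
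$$I_\alpha(\gamma)=\sum_x \operatorname{sign}(x)\cdot\#\{\text{loops at }x\text{ of class }\alpha\}.$$
This is the homotopy version of the state sum in [4].

The number $I_\alpha(\gamma)$ is an isotopy invariant:

- A first Reidemeister move creates a crossing whose loops have classes $1$ and $[\gamma]$.
- A second move creates two crossings with opposite signs and the same pair of classes.
- A third move preserves all signs and classes.

Tying a small local knot only adds crossings of the first kind. Hence
$$\mathcal I(\gamma)=\big([\gamma],\,(I_\alpha(\gamma))_\alpha\big)$$
is unchanged by isotopy and by tying local knots. Orientation-preserving homeomorphisms of $P$ act on the values of $\mathcal I$ through their action on homotopy classes.

## 3. Knots in a thickened punctured disk

### 3.1 The construction

From now on $n$ is large and odd, and $m=\lceil\sqrt n\,\rceil$. Let
$$R=[-m-1,m+1]\times[0,m+1],$$
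and let $P$ be $R$ with small open disks around $(0,1),\dots,(0,m)$ removed.

The punctures cut the vertical axis in $R$ into $m+1$ *gaps*, numbered $0,\dots,m$ from bottom to top. The surface $P$ retracts onto a graph with two vertices, the left and right halves, and one edge for each gap. We write a walk in this graph as the sequence of gaps that it crosses. It is reduced exactly when consecutive letters differ.

A *word* is a sequence $b_1,\dots,b_n$ in $\{1,\dots,m\}$ with $b_i\ne b_{i+1}$. We put $b_0=b_{n+1}=0$, and $V_s=\{i:b_i=s\}$ for $1\le s\le m$. A *configuration* is a word together with a linear order on each $V_s$.

Given a configuration, choose generic heights $y_i$ in gap $b_i$ that realize these orders. Put $y_0=y_{n+1}=1/2$. For $0\le i\le n$, let $a_i$ be the semicircle from $(0,y_i)$ to $(0,y_{i+1})$, on the right for even $i$ and on the left for odd $i$.

At a crossing on the right, the arc with the larger index passes over. At a crossing on the left, it passes under. This defines an oriented knot $\gamma\subset P\times I$. With base point $(0,y_0)$, its crossings are ascending on the right and descending on the left.

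### 3.2 Admissible configurations

Put $r=\lceil 2\log n/\log\log n\rceil$ and $d=4r+18$. A word is *good* if:

- **(G1)** its subwords of length $5$ are pairwise different;
- **(G2)** for all $s\neq t$, fewer than $2r$ indices $i\in\{0,\dots,n\}$ satisfy $\{b_i,b_{i+1}\}=\{s,t\}$;
- **(G3)** $|V_s|\ge m/8$ for $1\le s\le m$.

Two different indices $k,l\in V_s$ are *in conflict* if
$$|k-l|<10\qquad\text{or}\qquad\{b_{k-1},b_{k+1}\}\cap\{b_{l-1},b_{l+1}\}\ne\emptyset.$$
By (G2), each index of a good word is in conflict with at most $d$ others.

A configuration is *admissible* if its word is good and, in each ordered set $V_s$, no two consecutive elements are in conflict.

**Theorem 2.** *There are at least $n!\,n^{-C\sqrt n}$ admissible configurations, and $\mathcal I$ takes pairwise different values on them.*

We prove the two assertions in turn.

### 3.3 Counting

**Lemma 1.** *At least half of all words are good.*

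**Proof:** In a uniformly random word, a letter takes any prescribed value with probability at most $1/(m-1)$, conditionally on the earlier letters. Hence (G1) fails with probability at most $n^2/(m-1)^5=o(1)$.

A pair containing $0$ occurs at most twice. If another pair $\{s,t\}$ occurs $2r$ times, then it occurs at $r$ pairwise disjoint places. This has probability at most
$$\binom nr\Big(\frac2{(m-1)^2}\Big)^r\le\frac{3^r}{r!}=n^{-2+o(1)}.$$
There are $O(n)$ pairs, so (G2) fails with probability $o(1)$.

Finally, conditionally on $b_1,\dots,b_{2j-2}$, we have $b_{2j}=s$ with probability at least $1/(2m)$. So $|V_s|$ dominates a binomial variable of mean $(n-1)/(4m)\sim m/4$. By the Chernoff bound and a union bound over $s$, (G3) fails with probability $o(1)$. ∎

**Lemma 2.** *Let a graph have maximal degree at most $d$ and $B\ge4d(d+1)$ vertices. Then at least $B!\,(d+1)^{-4d}$ orderings of its vertices have no two consecutive vertices adjacent.*

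**Proof:** Choose an independent set of size $t_0=\lceil B/(d+1)\rceil\ge4d$, and order it in any of $t_0!$ ways. Insert the remaining vertices one at a time, in a fixed order. The $t$-th vertex has $t$ possible places, of which at most $2d$ are next to one of its neighbours. The number of orderings obtained is therefore at least
$$B!\prod_{t=t_0+1}^B\Big(1-\frac{2d}t\Big)\ge B!\exp\Big(-4d\sum_{t=t_0+1}^B\frac1t\Big)\ge B!\,(d+1)^{-4d}.\qquad∎$$

For a good word, (G3) allows us to apply Lemma 2 to the graph of conflicts on each $V_s$. There are at least $(m-1)^n$ words. Also $\prod_s|V_s|!\ge n!/m^n$, since a multinomial coefficient is at most $m^n$. Thus the number of admissible configurations is at least
$$\tfrac12\,n!\,(1-1/m)^n\,(d+1)^{-4dm}.$$
Since $d\log(d+1)=O(\log n)$, this proves the first assertion of Theorem 2.

### 3.4 Recovering the configuration

Let $0\le i<j\le n$ with $j-i$ even, so that $a_i$ and $a_j$ lie on the same side. Let $e(i,j)$ be the sign of their crossing, or $0$ if they are disjoint. Write $u(k,l)=\operatorname{sgn}(y_k-y_l)$. Then
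$$2e(i,j)=\varepsilon\,\big[u(i,j)-u(i+1,j)-u(i,j+1)+u(i+1,j+1)\big]\tag{1}$$
for a universal sign $\varepsilon$.

Indeed, on the right side, half of the bracket is the algebraic intersection number of the two semicircles, up to a universal sign. Passing to the left side reverses the intersection number and also exchanges the upper and lower strands. So the same formula holds there.

Let $w(i,j)$ be the closed walk $b_{i+1}\cdots b_j$, starting on the side of $a_i$. If $a_i$ and $a_j$ cross, then $w(i,j)$ represents one of the two loops at the crossing. The other loop crosses gap $0$ exactly once. Hence, for a non-trivial class $\alpha$ represented by a loop that avoids gap $0$,
$$I_\alpha(\gamma)=\sum_{w(i,j)\in\alpha}e(i,j).\tag{2}$$

**Lemma 3.** *Let the word be good, and let $k<l$ be elements of $V_s$ that are not in conflict. Then there is a non-trivial class $\alpha$ avoiding gap $0$ for which the pairs $(i,j)$ in (2) are exactly*

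- *$(k,l)$ and $(k-1,l-1)$, if $l-k$ is even;*
- *$(k,l-1)$ and $(k-1,l)$, if $l-k$ is odd.*

**Proof:** Put $W=w(k,l)$ in the even case and $W=w(k,l-1)$ in the odd case. Let $\alpha$ be the class of $W$. The walk $W$ has length at least $10$. It is cyclically reduced, because $b_{k+1}$ differs from both $b_l$ and $b_{l-1}$. Since $b_k=b_l$, both listed pairs give the class $\alpha$.

Conversely, suppose that $w(i,j)\in\alpha$. Cyclic reduction removes some number $t\ge0$ of letters from each end of $w(i,j)$. It leaves a subword $U$ which is a cyclic rotation of $W$. Write $W=W_1W_2$ and $U=W_2W_1$, where either factor may be empty.

One factor has length at least $5$. By (G1), its occurrences in $U$ and in $W$ occupy the same positions of the word. Thus either $U$ is $W$ shifted to the right, with a copy of $W_1$ immediately following $W$, or $U$ is $W$ shifted to the left, with a copy of $W_2$ immediately preceding $W$.

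Suppose that $l-k$ is even. There is no non-zero shift to the right, since $b_{l+1}\ne b_{k+1}$. A shift to the left is by at most one place, since $b_{k-1}\ne b_{l-1}$. So $U$ occupies the positions $[k+1,l]$ or $[k,l-1]$. The two letters just outside $U$ are then $b_k,b_{l+1}$ or $b_{k-1},b_l$. In both cases they differ, so $t=0$. This gives the listed pairs.

Suppose that $l-k$ is odd. There is no non-zero shift in either direction, since $b_l\ne b_{k+1}$ and $b_k\ne b_{l-1}$. So $U$ occupies the positions $[k+1,l-1]$. Since $b_{k-1}\ne b_{l+1}$, we have $t\le1$. Again we obtain the listed pairs. ∎

We can now finish the proof of Theorem 2. Suppose that two admissible configurations have the same value of $\mathcal I$. The walk $b_0b_1\cdots b_n$ is cyclically reduced and contains the letter $0$ exactly once. So $[\gamma]$ determines the word, and the two words agree.

Let $k<l$ be two indices that are consecutive in the order on some $V_s$ in the first configuration. They are not in conflict, so Lemma 3 supplies a class $\alpha$. Substitute (1) into (2).

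The term $u(k,l)$ occurs in both summands with the same sign. Every other term compares heights in different gaps, and so depends only on the word. Therefore
$$I_\alpha(\gamma)=(-1)^{l-k}\varepsilon\,u(k,l)+(\text{a number determined by the word}).$$
It follows that $k$ and $l$ have the same relative order in the second configuration. This holds for all consecutive pairs, so the orders on every $V_s$ agree. ∎

## 4. From the thickened disk to the 3-sphere

### 4.1 The construction

Let $\gamma$ be the knot of a configuration. We add two components to its diagram.

Through each puncture draw a horizontal segment across $R$, passing under $\gamma$ on the left and over $\gamma$ on the right. Join the right ends of these segments to their left ends by $m$ nested arcs above $R$, and insert the braid $\delta$ into these arcs. This gives an unknot $T$. Let $A$ be an unknotted circle around the $m$ nested arcs. Fix orientations of $T$ and $A$, and put
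$$L(\gamma)=\gamma\cup T\cup A.$$

Thus $T$ is the closure of $\delta$ and $A$ is its axis. The exterior $M$ of $T\cup A$ fibres over $S^1$ with fibre $P$ and monodromy $\delta$.

Place $\gamma$ in a thin slab $R\times I$. Each horizontal segment pierces the slab once, at its puncture. The circle $A$ slides along the $m$ parallel strands onto the rim of the slab. Hence $\gamma\subset P\times I$ lies in a collar of a fibre of $M$.

The link $L(\gamma)$ is non-split, because $\operatorname{lk}(T,A)\ne0$ and $\gamma$ is non-trivial in $\pi_1(P)\subset\pi_1(M)$. It remains non-split when local knots are tied into it.

Next attach two disjoint bands to the last part of $a_n$, below height $1$. They leave $R$ through its bottom side without crossing anything. Outside $R$, one runs to $T$ and the other to $A$, compatibly with the orientations and with $O(m)$ crossings in total.

Let $K_0$ be the resulting band sum, which is a knot. Let $D_1,D_2$ be small disjoint disks cutting across the two bands, with boundaries $c_1,c_2$. Finally, let $K(\gamma)$ be obtained from $K_0$ by tying the two strands through each $D_i$ into a figure-eight knot, outside $R$.

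**Theorem 3.** *For all large odd $n$ the following hold.*

*(a) $p(K(\gamma))\le n+C\sqrt n$.*

*(b) On the configurations for which $K(\gamma)$ has a given knot type, $\mathcal I$ takes at most $n^5$ values.*

*(c) $K(\gamma)$ is prime.*

### 4.2 The number of petals

**Proof of (a):** Take $(0,y_0)$ as base point, and let $\ell$ be the vertical axis together with $\infty$. Starting from the base point, we meet all the crossings on $\gamma$ before entering any horizontal segment. So inside $R$ every crossing is ascending on the right and descending on the left. Inside $R$, the curve $\ell$ meets the diagram in $n+1+m$ points.

Outside $R$ there are $O(m)$ crossings, and the diagram meets $\ell$ and $\partial R$ in $O(m)$ points. It therefore cuts each half of $S^2\setminus R$ into $O(m)$ regions. We correct $\ell$ in the manner of [3].

In each half, embed a spanning tree of the dual graph. Join it to $\ell$ at one point, and add a short branch to each crossing that lies on the wrong side. Push $\ell$ across a thin neighbourhood of this tree.

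This moves exactly the misplaced crossings to the other side. It creates two intersection points for each dual edge of the tree and four for each moved crossing, so $O(m)$ in total. Fact A gives $p(K(\gamma))\le n+O(m)$. ∎

### 4.3 Recovering the invariant

The first lemma undoes a band sum, up to local knots, from knowledge of the meridian of the band alone.

**Lemma 4.** *Let $L_0$ be obtained from a link $L$ by a band sum of two different components. Let $D$ be a small disk cutting across the band, and let $c=\partial D$. In the 3-fold cyclic cover $S^3\to S^3$ branched along $c$, the preimage of $L_0$ has a sublink equivalent to $L$ with local knots, possibly trivial, tied into those two components.*

*If $c$ bounds a disk disjoint from $L_0$, then this sublink is split.*

**Proof:** Cut $S^3$ along $D$ to obtain a ball $Z$ with boundary $D_+\cup D_-$. The link $L_0$ becomes an arc $x$ with both ends on $D_+$, an arc $z$ with both ends on $D_-$, and some closed components.

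The cover is $Z_0\cup Z_1\cup Z_2$, where $D_+\subset Z_i$ is glued to $D_-\subset Z_{i+1}$. Take everything in $Z_1$, together with the copy of $x$ in $Z_0$ and the copy of $z$ in $Z_2$. This is a sublink of the preimage.

Each of the balls $Z_0$ and $Z_2$ meets this sublink in a single arc. Replacing these two arcs by unknotted ones gives $L$, which proves the first assertion.

If $c$ bounds a disk disjoint from $L_0$, then the preimage is a split union of three copies of $L_0$. Our sublink contains two different lifts of one component, so it meets two of these copies. ∎

Apply Lemma 4 to $K_0\cup c_1$, branching along $c_2$. Slide the resulting local knots away from the first band. Apply the lemma again, branching along the chosen lift of $c_1$. We obtain $L(\gamma)$ with local knots tied into it. The same works with $c_1$ and $c_2$ exchanged.

**Lemma 5.** *Neither $c_i$ bounds a disk disjoint from the other components of $K_0\cup c_1\cup c_2$. In particular, this link is non-split.*

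**Proof:** Suppose that $c_1$ bounds such a disk. The disk lifts to the cover branched along $c_2$. By the last assertion of Lemma 4, the second step above then produces a split link. This is impossible, since $L(\gamma)$ with local knots is non-split. The argument for $c_2$ is the same.

Finally, $c_1\cup c_2$ is an unlink, so a splitting sphere would provide such a disk. ∎

**Lemma 6.** *Suppose that $L(\gamma)$ and $L(\gamma')$ become equivalent, as labelled oriented links, after local knots are tied into both. Then $\mathcal I(\gamma')=\delta^j\,\mathcal I(\gamma)$ for some $0\le j<m$.*

**Proof:** Since $T$ and $A$ are unknotted, the knots tied into them are the same for both links. We cancel these by Fact B. The knots tied into $\gamma$ and $\gamma'$ can be placed in small balls in $P\times I$. They do not change $\mathcal I$, so we absorb them into the notation.

We now have an orientation-preserving homeomorphism $h$ of $M$ with $h(\gamma)=\gamma'$. It preserves linking number with $A$, which is the class of the fibration. By Fact D(i), $h$ is isotopic to a fibre-preserving map that equals $f\times\mathrm{id}$ on $P\times I$.

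The mapping class of $f$ commutes with $\delta$ in the quotient of $B_m$ by its centre. A commutator has exponent sum zero, so a braid representing $f$ commutes with $\delta$ in $B_m$ itself. By Fact D(ii), $f$ is a power of $\delta$.

Thus $\gamma'$ is isotopic in $M$ to $(f\times\mathrm{id})(\gamma)$. Lift this isotopy to the infinite cyclic cover $P\times\mathbb R$. Deck transformations act on $P$ by powers of $\delta$, so $\gamma'$ is isotopic there to $(\delta^j\times\mathrm{id})(\gamma)$ for some integer $j$. Since $\delta^m$ acts trivially on free homotopy classes, we may take $0\le j<m$. ∎

**Proof of (b):** Let $K=K(\gamma)$. Its exterior is the union of the exterior of $K_0\cup c_1\cup c_2$ and two figure-eight exteriors $E_1,E_2$. By Lemma 5 the two gluing tori are incompressible, and they are not boundary-parallel. By Fact C, $E_1$ and $E_2$ are JSJ pieces.

Our diagram of $K$ has $O(n^2)$ crossings. So the knot type of $K$ leaves only $O(n^4)$ possibilities for the ordered pair $(E_1,E_2)$.

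This pair determines the link $K_0\cup c_1\cup c_2$. Indeed, removing the two pieces gives its exterior. The meridian of $K_0$ is that of $K$, and the meridian of $c_i$ is the slope that is null-homologous in $E_i$.

From this link we take the two successive branched covers described above. The choices of sublinks, labels and orientations are bounded in number.

Hence the knot type of $K$ determines a list of $O(n^4)$ labelled oriented links. For every configuration that yields $K$, the list contains its link $L(\gamma)$ with some local knots tied in. By Lemma 6, each member of the list accounts for at most $m$ values of $\mathcal I$. The total is $O(n^4m)$, which is at most $n^5$ for large $n$. ∎

### 4.4 Primeness

**Proof of (c):** We first show that $L(\gamma)$ has no local knot. This is clear for the unknots $T$ and $A$.

The walk of $\gamma$ is cyclically reduced. So a lift of $\gamma$ to the universal cover $\widetilde P\times\mathbb R$ of $M$ projects to a properly embedded line in $\widetilde P$. The complement of this lift has infinite cyclic fundamental group. A local knot on $\gamma$ would lift and make that group non-abelian.

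Now suppose that $K(\gamma)$ is composite. By Fact C, a decomposing sphere can be chosen disjoint from $E_1$ and $E_2$. It gives a sphere $S$ that meets $K_0$ twice and misses $c_1\cup c_2$. This sphere is *essential*: neither side meets $K_0\cup c_1\cup c_2$ in just one unknotted arc. Choose an essential sphere of this kind with the least number of circles of intersection with $D_1\cup D_2$.

Each $D_i$ is punctured twice by $K_0$. We rule out the three kinds of intersection circle.

- Suppose that an innermost circle bounds an unpunctured disk in $D_i$. By parity it also bounds an unpunctured disk in $S$. It can be removed by an isotopy, since the link is non-split.
- Suppose that an innermost circle bounds a once-punctured disk in $D_i$. Surgery along that disk gives two twice-punctured spheres, each with fewer intersections. If both were inessential, then $S$ would be inessential too.
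- If neither kind occurs, every circle is parallel to some $c_i$. Such circles have linking number zero with $K_0$, so they bound unpunctured disks in $S$. An innermost one, together with an annulus in $D_i$, gives a disk excluded by Lemma 5.

Hence $S$ misses $D_1\cup D_2$. Cutting the bands at these disks, we may regard $S$ as a sphere that meets one component of $L(\gamma)$ twice and misses the others.

The other two components and both disks lie on one side of $S$. If $S$ meets $\gamma$, this holds because $T\cup A$ is non-split and touches both disks. If $S$ meets $T$ or $A$, it holds because $\gamma$ touches both disks and is joined by one of them to the remaining component.

The opposite side of $S$ is therefore a local knot of $L(\gamma)$, a contradiction. Finally, $K(\gamma)$ is non-trivial because its exterior contains an essential torus. ∎

## 5. The main result

**Proof of Theorem 1:** The upper bound was noted in the introduction.

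By Theorem 2, there are at least $n!\,n^{-C\sqrt n}$ configurations with pairwise different values of $\mathcal I$. By Theorem 3, they give at least $n!\,n^{-C\sqrt n-5}$ different prime knots, each of petal number at most $n+C\sqrt n$.

Given a large odd number $q$, choose the largest odd $n$ with $n+C\sqrt n\le q$. Then $n=q-O(\sqrt q)$, and
$$N_{\rm pr}(q)\ \ge\ n!\,n^{-C\sqrt n-5}\ \ge\ \lfloor q-C'\sqrt q\rfloor!$$
for an absolute constant $C'$. The logarithmic estimate follows from Stirling's formula. ∎

**Remark.** Theorem 1 determines $N(n)$ up to a factor $\exp(O(\sqrt n\log n))$. We do not know whether $n!/N(n)$ is bounded by a polynomial. The knots constructed here are all satellites, so the proof gives no lower bound for hyperbolic knots.
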